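# Scaling function of the Lyapunov exponent between weak and strong chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximal Lyapunov exponent of a chaotic system with long delay scales anomalously near the transition from weak to strong chaos. This has been observed numerically and explained with a white-noise model. Here the anomalous laws are proved for a class of deterministic delayed maps. Near the transition they are limits of one scaling function, which holds for any relation between the delay and the distance from the transition, including maps with critical points and slopes of both signs. The function depends on the correlations at multiples of the delay. When these echoes vanish, it is obtained in closed form. When they are strong, the white-noise prediction can be wrong by an arbitrarily large factor.

---

A delayed feedback loop gives a perturbation two ways to grow. It can be amplified by the instantaneous dynamics, or it can travel through the loop and return one delay later. The competition between these routes determines how the Lyapunov exponent depends on the delay [1,2]. In this Letter we solve this competition at large delay without replacing the chaotic trajectory by noise. We consider a map with linear delayed feedback,

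$$x_t=f(x_{t-1})+Kx_{t-\tau}\pmod 1,\tag{1}$$

where $x_t\in[0,1)$ and $K\ge2$ is an integer. We write $f=e^{\lambda_0}F$. The real function $F$ has finitely many $C^1$ pieces and a bounded derivative, and is normalized so that $g=\ln|F'|$ has mean zero. Its variance is $\sigma^2=2D=\int_0^1g^2\,dx$.

The *fibre* of $x$ consists of the $K$ points $x+i/K \bmod 1$. Let $\omega(x)$ be the difference between the largest and smallest values of $g$ on this fibre. We assume that, for some $\beta>0$,

$$\int_0^1\big(|F'|^{-\beta}+\omega^{-\beta}\big)\,dx<\infty .\tag{2}$$

This excludes constant slopes and admits, for example, the logistic nonlinearity.

Equation (1) preserves Lebesgue measure on $[0,1)^\tau$. Probabilities $\mathbb P$ and averages $\mathbb E$ refer to this distribution of initial conditions, extended to two-sided trajectories. The linearization

$$\delta x_t=f'(x_{t-1})\,\delta x_{t-1}+K\,\delta x_{t-\tau}\tag{3}$$

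has a $\tau\times\tau$ propagator $M_t$. The maximal exponent $\lambda=\lim t^{-1}\ln\|M_t\|$ exists almost surely. We do not assume ergodicity, and write $\bar\lambda=\mathbb E\lambda$.

***Strong and weak chaos.*** The parameter $\lambda_0=\int\ln|f'|\,dx$ is the mean growth rate of Eq. (3) without its delay term, called the sub-exponent. Heiligenthal *et al.* [2] distinguished strong chaos ($\lambda_0>0$, $\lambda\to\lambda_0$) from weak chaos ($\lambda_0<0$, $\lambda\propto1/\tau$).

Jüngling and Kinzel [3] found three anomalies in simulations. In strong chaos, $\lambda-\lambda_0$ decays with $\tau$ at a rate below $\lambda_0$. In weak chaos, $\lambda\tau$ diverges like $1/|\lambda_0|$. At the transition, $\lambda\tau\propto\sqrt\tau$. For a linear equation with multiplicative white noise they obtained, by approximations, the rate $\lambda_0-D$, the leading-order bound $\lambda\tau\ge D/|\lambda_0|$, and the square-root law without its prefactor. Limit cases of that model were developed further in Ref. [4]. To our knowledge, the evidence for deterministic systems has remained numerical.

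We use two earlier ideas. One is the picture of a random walk reflected on its own past [3]. The other is the space-time representation of delay systems, which relates their Lyapunov vectors to growing interfaces [5,6]. A proof must also handle two effects absent from the noise model: the slopes are correlated across the delay, and contributions of opposite sign can cancel.

***Scaling laws.*** Define the *echoes* by

$$c_j=\mathbb E\,g(x_t)g(x_{t+j\tau})\quad\text{at }\lambda_0=0 .$$

We shall see that $c_j$ is independent of $\tau$ for $\tau>j$. Let $B_j$ be jointly Gaussian Brownian motions with $\mathbb E B_i(s)B_j(s')=c_{|i-j|}\min(s,s')$. Join them into one process by $B(j+s)-B(j)=B_j(s)$ for $0\le s\le1$.

A path on the time axis either runs forward, collecting $\xi\,dt+dB$, or jumps forward by exactly one unit, collecting nothing. Let $\mathcal L(s,t)$ be the largest amount collected between $s$ and $t$, and put

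$$\Lambda(\xi)=\lim_{n\to\infty}\mathcal L(0,n)/n .\tag{4}$$

**Theorem 1.** *Fix $F$ and $K$. If $\tau\to\infty$ and $\lambda_0\to0$, at arbitrary relative rates, then*

$$\frac{\lambda\sqrt\tau}{\Lambda(\lambda_0\sqrt\tau)}\longrightarrow1\quad\text{in }L^1 .\tag{5}$$

*The function $\Lambda$ is positive and continuous. It satisfies $\Lambda(\xi)\sim\xi$ as $\xi\to+\infty$ and $\Lambda(\xi)\sim A/|\xi|$ as $\xi\to-\infty$, where $A>0$ is defined in Eq. (12).*

In weak chaos, the upper and lower limits of $\bar\lambda\tau$ as $\tau\to\infty$ are therefore both asymptotic to $A/|\lambda_0|$ as $\lambda_0\to0^-$. At the transition, $\lambda\tau\sim\Lambda(0)\sqrt\tau$.

**Theorem 2.** *If $c_j=0$ for all $j\ge1$, then*

$$\Lambda(\xi)=\xi+\sigma\,\frac{\varphi(\xi/\sigma)}{\Phi(\xi/\sigma)},\tag{6}$$

*where $\varphi$ and $\Phi$ are the standard normal density and distribution function. The weak-chaos and critical laws become*

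$$\lambda\tau\sim\frac{2D}{|\lambda_0|}\qquad\text{and}\qquad\lambda\tau\sim2\sqrt{\frac{D\tau}{\pi}} .\tag{7}$$

*More generally, if $\Delta=2\sum_{j\ge1}|c_j|<\sigma^2$, then $\Lambda$ lies between the functions (6) with variances $\sigma^2-\Delta$ and $\sigma^2+\Delta$. Without a restriction on the echoes, $A/D$ can be arbitrarily small.*

**Theorem 3.** *Fix $\lambda_0>0$. Suppose that $\inf f'>0$ and that $\ln f'$ has a nonnegative average on every fibre. Then*

$$\bar\lambda-\lambda_0=e^{-\alpha\tau+o(\tau)},\qquad\alpha=-\ln\min_{0\le\theta\le1}\int_0^1(f')^{-\theta}dx,\tag{8}$$

*and $0<\alpha<\lambda_0$.*

***Delay echoes.*** Given the intermediate values, Eq. (1) maps a uniform $x_{t-\tau}$ to a uniform $x_t$ and an independent uniform digit $d_{t-\tau}=\lfloor Kx_{t-\tau}\rfloor$. This proves invariance of Lebesgue measure. It also allows the trajectory to be generated backwards,

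$$x_{t-\tau}=\big(\{x_t-f(x_{t-1})\}+d_{t-\tau}\big)/K,\tag{9}$$

where $\{\cdot\}$ is the fractional part and each digit is independent of all later values of $x$.

**Lemma 1.** *Arrange $X(j,s)=x_{t+j\tau+s}$ in rows $0\le j\le n$ and columns $1\le s\le h$, with $h+n\le\tau$. The law of this array is independent of $t$ and $\tau$. Its columns are adapted to a filtration $\mathcal F_s$ such that:*

*(a) each $X(j,s)$ is uniform and independent of $\mathcal F_{s-1}$;*

*(b) the entries in rows $j,\dots,j+v$ and columns beyond $s+v$ are jointly independent of $\mathcal F_s$.*

*Proof.* Extend row $j$ to the columns $1-j,\dots,h$. Row $n$ has at most $\tau$ consecutive entries, so they are independent and uniform. The other rows precede it in time, and Eq. (9) generates them from independent digits. Let $\mathcal F_s$ be generated by row $n$ and these digits, up to column $s$.

Given $\mathcal F_{s-1}$, one moves down column $s$ by subtracting a known number and choosing a uniform preimage under $x\mapsto Kx$. Both operations preserve uniformity, which gives (a). The entries in (b) are functions of row $j+v$ and of the digits below it, in columns beyond $s$. By (a) and the independence of the digits, these variables are jointly independent of $\mathcal F_s$. ∎

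Modulo one, $X(j,s)=K^jX(0,s)+\Theta$ with $\Theta$ measurable in $\mathcal F_{s-1}$. Only the harmonics of $g(X(0,s))$ divisible by $K^j$ therefore contribute to $c_j$, and

$$|c_j|\le\sigma\sigma_j,\qquad\sigma_j^2=\sum_p|\hat g(pK^j)|^2 .\tag{10}$$

Here $\sigma_j$ decreases to zero. Also $\sigma_1<\sigma$, because $g$ is not constant on fibres.

By Lemma 1, the columns of $g(X)$ form a stationary, $n$-dependent martingale difference sequence. Let $\lambda_0\to0$ with row $n$ and the digits fixed. Each entry converges almost surely, since discontinuities are met with probability zero, and its marginal law does not change. The covariances thus converge to $c_{|i-j|}$. For fixed $n$, the martingale invariance principle gives

$$\Big(h^{-1/2}\sum_{s\le rh}g(X(j,s))\Big)_{j\le n}\Longrightarrow\big(B_j(r)\big)_{j\le n},\qquad 0\le r\le1 .\tag{11}$$

This also holds for $h=\tau$, since $n$ omitted columns are negligible. Doob's inequality bounds the suprema in $L^2$.

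***Brownian model.*** The value $\mathcal L$ is superadditive and is bounded by the sum of the ranges of $\xi t+B(t)$ over unit intervals. The sequence $(B_j)$ is mixing, because $c_j\to0$. By Kingman's theorem, the limit (4) is constant and is attained almost surely and in $L^1$.

The function $\Lambda$ is nondecreasing and 1-Lipschitz. Running or jumping across each unit interval, whichever is better, gives $\Lambda(\xi)\ge\mathbb E(\xi+B(1))_+>0$. Hence $\xi\le\Lambda(\xi)\le\xi+\Lambda(0)$ for $\xi\ge0$.

For weak chaos we need the last-passage value [7]

$$G_n(H)=\max_{0=s_0\le\dots\le s_{n+1}=H}\ \sum_{j=0}^n\big[B_j(s_{j+1})-B_j(s_j)\big].$$

Superadditivity and Brownian scaling give

$$2\sqrt A:=\lim_{n\to\infty}\frac{\mathbb EG_n(n)}n,\qquad\mathbb EG_n(H)\le2\sqrt{AnH}.\tag{12}$$

Every competing sum has variance $\sigma^2H$, so Gaussian concentration gives

$$\mathbb E\,e^{\theta(G_n(H)-\mathbb EG_n(H))}\le e^{\theta^2\sigma^2H/2}.\tag{13}$$

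For independent standard motions, $G_n(1)$ is distributed as the largest eigenvalue of an $(n+1)\times(n+1)$ GUE matrix [8], so $A=1$. The Sudakov–Fernique inequality states that larger increment variances give a larger expected maximum of a centered Gaussian family. Two paths that are $j$ rows apart accumulate difference variance at rate $2(\sigma^2-c_j)$. With Eq. (10), this yields

$$0<\sigma(\sigma-\sigma_1)\le A\le\sigma(\sigma+\sigma_1).$$

To derive Eq. (6), we use the reversibility argument behind the Brownian Burke theorem [9]. Periodic versions of that theorem appear in Ref. [10].

Let the $B_j$ be independent. Prescribe a continuous history $W$ on $[-1,0]$ with $W(0)\ge W(-1)$. Continue it by maximizing the initial value plus the collected amount, allowing runs only at positive times. Put $y(s)=W(s-1)-W(-1)$ and $b(s)=\xi s+B_0(s)$. The next profile, $\tilde y(s)=W(s)-W(0)$, is

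$$\tilde y=b+\ell,\qquad\ell(s)=\Big(\max_{r\le s}[y(r)-b(r)]-q\Big)_+,$$

with $q=y(1)$.

Temporarily let $q$ be an independent variable with Lebesgue measure on $[0,\infty)$, and let $y$ be an independent copy of $b$. Then $Q=q+b-y+\ell$ is a driftless reflected Brownian motion with local time $\ell$, and it is reversible. The reversed path has local time $\ell(1)-\ell(1-s)$, so its driving motion is the time reversal of $b-y+2\ell$. Hence $(Q(1),\,b-y+2\ell)$ has the law of $(q,\,b-y)$.

The sum $b+y$ is independent of these variables, and $b-y$ is symmetric. Therefore

$$(q,y,b)\mapsto(Q(1),\,b+\ell,\,y-\ell)$$

preserves the measure. It also conserves $\rho=q-y(1)$. For bounded continuous $\Psi$, it follows that

$$\mathbb E\big[\Psi(\tilde y)-\Psi(y);\ y(1)\ge-\rho\big]=0$$

for almost every $\rho$, where $\tilde y$ is computed with $q=y(1)+\rho$. The left side is continuous in $\rho$, so it vanishes at $\rho=0$.

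Brownian motion with drift $\xi$, conditioned on $y(1)\ge0$, is thus a stationary profile. Since $W(n)-\mathcal L(0,n)$ is bounded in $L^1$, we obtain $\Lambda(\xi)=\mathbb E[y(1)\mid y(1)\ge0]$. This is Eq. (6).

With echoes, the spectral density of $(c_{|j|})$ lies between $\sigma^2-\Delta$ and $\sigma^2+\Delta$. Raising a spectral density amounts to adding an independent centered field, which cannot lower the mean of the convex functional $\mathcal L$. This proves the comparison in Theorem 2.

***Upper bound.*** We return to Eq. (3). Its solution is a sum over paths made of *steps* $t\to t+1$, with factor $f'(x_t)$, and *jumps* $t\to t+\tau$, with factor $K$. The *weight* of a path is the sum of $\ln|f'|$ over its steps. Its *runs* are the stretches of steps before, between and after its jumps.

By passing to subsequences, it suffices to treat three regimes:

| Regime | Limit of $\lambda_0\sqrt\tau$ | $R$ | $\nu$ |
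|---|---|---|---|
| strong | $+\infty$ | $\lambda_0\tau$ | $1$ |
| weak | $-\infty$ | $-1/\lambda_0$ | $A$ |
| critical | $\xi\in\mathbb R$ | $\sqrt\tau$ | $\Lambda(\xi)$ |

In each regime $R\to\infty$. We prove

$$\mathbb E(\lambda\tau/R-\nu)_+\to0,\qquad\liminf\bar\lambda\tau/R\ge\nu .\tag{14}$$

Together these give $\lambda\tau/R\to\nu$ in $L^1$.

Equation (14) also gives the left tail of $\Lambda$. For any $\xi_i\to-\infty$, choose $\tau_i$ so large that $\lambda_0=\xi_i/\sqrt{\tau_i}\to0$ and $\bar\lambda\sqrt{\tau_i}/\Lambda(\xi_i)\to1$. This sequence belongs to the weak regime, so $|\xi_i|\Lambda(\xi_i)\to A$. Thus Eq. (14) implies Theorem 1.

By Kingman's theorem, $\lambda$ is at most the conditional mean of $t^{-1}\ln\|M_t\|$ given the invariant events. For the first part of Eq. (14), it is therefore enough to bound $\mathbb E(\ln\|M_{n\tau}\|/(nR)-\nu)_+$. We use the $\ell^1$ operator norm. The relevant paths start in $(-\tau,0]$, end in $((n-1)\tau,n\tau]$, and have at most $n$ jumps.

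In the strong and critical regimes, fix $n$. There are $\tau^{O(n)}$ paths, so $\ln\|M_{n\tau}\|$ exceeds the largest weight by at most $o(R)$. In the strong regime that weight is at most $(n+1)R$ plus a term of size $O(n\sqrt\tau)$ in $L^1$.

In the critical regime, extend each path by runs to the endpoints $-\tau$ and $n\tau$. This changes the weights by $O(\sqrt\tau)$ in $L^1$, uniformly in the path and in $n$. By Eq. (11), the best extended weight divided by $R$ converges in law to $\mathcal L(-1,n)$, with uniform integrability. Letting $n\to\infty$ settles both regimes.

In the weak regime, a perturbation can start in $\Omega=\tau/R^2\to\infty$ different regions, so we need an exponential estimate. Take $n=\lceil\sqrt\Omega\rceil$, fix $0<\varepsilon<1/3$, and put $\mu=A/(1-3\varepsilon)+\varepsilon$. For a path with $d$ steps and $v$ jumps, define

$$\text{score}=\text{weight}+2\varepsilon d/R-\mu Rv .$$

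Consider a block of $h=\lfloor HR^2\rfloor$ columns and $v+1$ consecutive rows. Let $X_v$ be $v\sup g$ plus the best score of a path that crosses columns $v+1,\dots,h$ with $v$ jumps. Define $X_v^*$ in the same way, but with free first and last columns in that range, allowing no steps at all. For $v\ge h$, both equal $v\sup g-\mu Rv$. These variables bound the scores of complete and partial crossings of the block. By Lemma 1(b), they are independent of all earlier columns.

The sums of $g$ along two paths differ by a martingale, by Lemma 1(a). Bernstein's inequality bounds this difference by $\sqrt y\,d_2+y\,d_1$ outside an event of probability $2e^{-y}$. Here $d_2^2$ is a constant times the number of columns in which the paths differ, and $d_1$ is a constant times the discrete metric.

For such increments, Theorem 3.5 of Ref. [11] bounds the range of the process, with probability at least $1-e^{-y}$ for $y\ge1$, by

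$$C\sum_{k=1,2}\Big[\int_0^\infty(\ln\mathcal N(d_k,r))^{1/k}dr+y^{1/k}\operatorname{diam}(d_k)\Big],$$

where $\mathcal N$ is the covering number. Our paths have $v+2$ ordered breakpoints. Rounding them gives $\mathcal N(d_2,Cr\sqrt h)\le(C/r^2)^{v+2}$ for $r\le1$. The bound is therefore at most

$$C\big[\sqrt{(v+2)h}+(v+2)\ln h+\sqrt{yh}+y\big].$$

For any fixed $\theta,H>0$ and large $R$, it follows that

$$\mathbb E\,e^{\theta X_v^*/R}\le C_{\theta,H}\,e^{-\theta\mu v/2}\quad\text{for all }v.\tag{15}$$

For fixed $v$, $X_v/R$ converges in law to $G_v(H)-(1-2\varepsilon)H-\mu v$. By Eq. (12), the mean of this limit is at most $-\varepsilon(H+v)$. Choose $\theta=\varepsilon/\sigma^2$. Equation (13), with uniform integrability from Eq. (15), gives

$$\lim\mathbb E\,e^{\theta X_v/R}\le e^{-\theta\varepsilon(v+H/2)} .$$

By dominated convergence, we can fix $H$ so that eventually $\sum_v\mathbb Ee^{\theta X_v/R}\le1/2$.

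Let $Y\ge0$ be the best score of a path in $(-\tau,n\tau]$ with at most $\tau/2$ steps. Group the starting points into $O(n\Omega)$ intervals of length $h$. The paths from one interval lie in a rectangle covered by Lemma 1. Sum over their numbers of jumps in successive blocks. Each complete block contributes a factor at most $1/2$, and the two end blocks contribute a constant. Hence

$$\mathbb E\,e^{\theta Y/R}\le Cn\Omega .\tag{16}$$

Cut an arbitrary path into at most $3(n+1)$ pieces of $\lfloor\tau/2\rfloor$ steps and one remainder. Then

$$\text{weight}+\varepsilon d/R\le\mu nR+Y+3(n+1)(Y-\varepsilon\Omega R/3)_+ .$$

By Eq. (16), the last two terms have mean $o(nR)$. The sum of $K^ve^{-\varepsilon d/R}$ over paths from a given point is at most $(CR)^{n+1}=e^{o(nR)}$. Thus $\mathbb E(\ln\|M_{n\tau}\|/(nR)-\mu)_+\to0$. Letting $\varepsilon\to0$ completes the upper bound.

***Cancellations.*** We must show that the best paths are not cancelled by others. The following estimate is of Littlewood–Offord type and is proved by a Nash-type energy argument. It allows discrete distributions, which is all that Eq. (9) supplies.

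**Lemma 2.** *Let $u_s=a_su_{s-1}+b_s$ for $1\le s\le L$, with $L\ge2$ and fixed real $u_0,b_s$. Let the $a_s$ be independent, each uniform on a list of $K$ numbers with moduli in $[e^{-\kappa},e^\kappa]$, where $\kappa\ge1$. Suppose that two moduli in each list have ratio at least $1+e^{-\kappa}$. Put*

$$\pi_s=\mathbb P(|u_{s-1}|+|u_s|<1),\qquad q=\sup_y\mathbb P(|u_L-y|\le e^{-N\kappa}).$$

*For a suitable $N=N(L,K)$, the number $k$ of indices $1\le s<L$ with $\pi_s<q$ satisfies*

$$kq^3\le24K^2(1-q^2).\tag{17}$$

*Proof.* We may assume $q>1/L$. Let $r_s$ be a ratio of two values of $a_s$ with $|r_s|\ge1+e^{-\kappa}$. For each $s$, collect $0$, the numbers $r_s^iy$ with $0\le i\le2L$ and $y$ a possible value of $u_{s-1}$, and their images under the $K$ maps of step $s$. The size of the resulting set is bounded in terms of $L$ and $K$.

By the pigeonhole principle, for suitable $N$ there is $\rho\in[2e^{-N\kappa},1/4]$ such that no distance in this set lies in $(\rho,e^\kappa\rho]$. Being within distance $\rho$ is then an equivalence relation. On the points collected for step $s$, each map of that step preserves equivalence and inequivalence.

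Let $p_s$ be the law of the class of $u_s$, and let $E_s=\sum p_s^2$. The law $p_s$ is an average of $K$ injective images of $p_{s-1}$. Its largest mass cannot increase with $s$, so every $p_s$ has a *heavy* class, of mass at least $q$. Moreover, $E_{s-1}-E_s$ equals $K^{-2}$ times the sum of the squared distances between pairs of these images.

Suppose that $y$ is heavy for $p_{s-1}$ and is not equivalent to $0$. The points $r_s^iy$ with $0\le i\le I=\lceil2/q\rceil$ are pairwise inequivalent, so one of their classes has mass below $q/2$. Comparing the two maps that define $r_s$ gives

$$E_{s-1}-E_s\ge\frac1{K^2}\sum_{i<I}\big[p_{s-1}(r_s^iy)-p_{s-1}(r_s^{i+1}y)\big]^2\ge\frac{q^3}{12K^2}.$$

If instead $0$ is heavy for $p_{s-1}$, then $b_s$ is heavy for $p_s$. When $\pi_s<q$, it cannot be equivalent to $0$. Each of the $k$ indices therefore forces this decrease at step $s$ or $s+1$, so it occurs at least $k/2$ times. Since $E_0=1$ and $E_L\ge q^2$, Eq. (17) follows. ∎

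We use two consequences. If $\pi_s=0$ for at least $k\ge1$ indices, then $q\le q_k$, where $q_k<1$ depends only on $k$ and $K$, and $q_k\to0$. In general, with $\bar\pi$ the average of $\pi_1,\dots,\pi_{L-1}$, we have $q-\bar\pi\le qk/(L-1)$ and hence

$$q\le\bar\pi+\big(24K^2/(L-1)\big)^{1/3}.\tag{18}$$

We now reverse time. Let $z_t$ be the signed sum over paths from $-t$ to $0$, which is an entry of the propagator. Then $z_0=1$, $z_t=0$ for $t<0$, and

$$z_t=a_tz_{t-1}+Kz_{t-\tau},\qquad a_t=f'(x_{-t}),\qquad t\ge1 .$$

Reversed paths keep their weights. Since $f'$ is bounded, there is a constant $c\in(0,1)$ with

$$|z_{s+\tau-1}|+|z_{s+\tau}|\ge2c|z_s| .\tag{19}$$

An amplitude therefore always survives a jump, up to a factor $c$ and a shift by one site.

Let $\mathcal G_t$ be generated by $(x_s)_{s\ge-t}$. By Eq. (9), given $\mathcal G_t$, the slopes $a_{t+1},\dots,a_{t+\tau-1}$ are independent and are sampled from known fibres. On the fibre of $x_{-t}$, put

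$$\kappa_t=1+\max\big|\ln|f'|\big|+\ln_+(1/\omega).$$

By Eq. (2), $\kappa_t$ has a uniformly bounded exponential moment.

Let $w>0$ be $\mathcal G_t$-measurable, and apply Lemma 2 to $u_s=z_{t+s}/w$, conditionally on $\mathcal G_t$. For $L\le h<\tau$, the inequality

$$\ln|z_{t+h}|\ge\ln w+\sum_{s=t+L+1}^{t+h}\ln|a_s|-N\max_{t<s\le t+L}\kappa_s\tag{20}$$

fails with conditional probability at most $q$. Indeed, once the slopes in the sum are fixed, $z_{t+h}$ is their product times $z_{t+L}-y$ for a fixed $y$.

**Lemma 3.** *For every $\delta>0$ there is an integer $m$ such that, given $n$ and $\varepsilon>0$, the following holds for suitable $L,N'$ and all large $\tau$. Condition on $\mathcal G_t$, and take $u\in(t-\tau,t]$ with $z_u\ne0$. There is an event $\mathcal S$ of probability at least $1-\delta$ such that*

$$\mathbb P\big(\mathcal S,\ \ln|z_{\rm end}|<\ln|z_u|+\text{weight}-N'\kappa^*\big)\le\varepsilon$$

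*for each fixed path from $u+m\tau$ of duration at most $(n+2)\tau$ whose runs all have at least $L$ steps. Here $\kappa^*$ is the largest $\kappa_s$ within distance $L$ of the path or of the sites $u+j\tau$, $0\le j\le m$.*

*Proof.* We first spread the amplitude over many sites. By Eq. (19), each interval $[u+j\tau-j,\,u+j\tau]$ contains an amplitude of at least $c^j|z_u|$.

For $2\le j<m$, apply Eq. (20) at $t_j=u+j\tau-m-1$, with length $m+2$ in place of $L$ and with $w=c^j|z_u|$. At least one $\pi_s$ vanishes, by Eq. (19). For any fixed $J$, each of the sites $u+j\tau+1,\dots,u+j\tau+J$ thus satisfies Eq. (20) with conditional probability at least $1-q_1$. With conditional probability at least $(1-q_1)/2$, at least $(1-q_1)J/2$ of them do so.

Let $\mathcal S$ be the event that one of these successive trials succeeds. Choose $m$ with $((1+q_1)/2)^{m-2}\le\delta$. On $\mathcal S$, Eq. (19) carries the large amplitudes forward, and at most $m$ of them merge at any site.

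Take $L\ge J+m+2$. At time $t_m=u+m\tau-m-1$ we then have a known threshold $w$, with $\ln w\ge\ln|z_u|-O(\kappa^*)$, for which $\pi_s=0$ at $k\ge(1-q_1)J/(2m)$ indices. Hence $q\le q_k$ on $\mathcal S$.

Extend the first run back to $t_m$, and cut the runs into $O(n)$ pieces with lengths between $L$ and $\tau-L$. Suppose that $\mathbb E[q;\mathcal S]\le\eta$ at the start of a piece that ends at $t'$. Equation (20) applies to each of $t',\dots,t'+L-1$. Define $\ln w'$ as its right side at $t'$, minus $L\max_{t'<s\le t'+L}\kappa_s$. This threshold is $\mathcal G_{t'}$-measurable. For each of those sites, the probability that $\mathcal S$ occurs and $|z|<w'$ is at most $\eta$.

Start the next piece with threshold $w'$, or with $cw'$ if a jump intervenes. In either case $\mathbb E[\bar\pi;\mathcal S]\le\eta$. By Eq. (18), each piece adds $O(L^{-1/3})$ to the failure probability. It changes $\ln w$ by its weight, up to $O(\kappa^*)$. The final failure probability is at most $q_k+O(nL^{-1/3})$, which is below $\varepsilon$ if first $J$ and then $L$ are large. ∎

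***Lower bound.*** In the weak regime, put $\gamma=2/R$ and $h=\lfloor AnR^2\rfloor$. Otherwise put $\gamma=h=0$. Fix a small $\delta>0$, take $m$ from Lemma 3, and take $n\ge m/\delta$ large.

There is a bounded number of deterministic paths of duration $n\tau+h$, with all run lengths tending to infinity, whose best weight is eventually at least $(\nu-\delta)nR$ with probability at least $1-\delta$. In the strong regime, the path without jumps suffices. In the critical regime, use Eq. (4). In the weak regime, use $(G_n(An)-An)/n\to A$ in probability, which follows from Eqs. (12) and (13). In the last two cases, continuity allows the Brownian optimum to be approximated by finitely many paths with positive run lengths, and Eq. (11) transfers the estimate.

Define

$$V_t=\max_{t-\tau<u\le t}\big[\ln|z_u|-\gamma(t-u)\big],\qquad T=(n+m)\tau+h .$$

Starting from the maximizer $u$, at most $n+m+1$ applications of Eq. (19) reach the window $(t+T-\tau,t+T]$. Thus, for large $R$, we always have

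$$V_{t+T}-V_t\ge-\gamma(h+n+m)-O(n)\ge-(2A+1)nR .\tag{21}$$

For a typical gain, put $d=t-u$. Run for $d$ steps from $u+m\tau$ to $t+m\tau$, and then follow one of the paths above. Apply Lemma 3 with $\varepsilon$ equal to $\delta$ divided by the number of paths. With probability at least $1-3\delta$,

$$V_{t+T}-V_t\ge(\nu-\delta)nR+(\gamma+\lambda_0)d+S_d-N'\kappa^* .$$

Here $S_d$ is the sum of $g$ over the last $d$ steps before the fixed time $t+m\tau$. As a function of $d<\tau$, it is a centered random walk. Since $d$ is random, we bound the error terms simultaneously for all its values.

In the strong and critical regimes, $\min_d(\lambda_0d+S_d)\ge-O(\sqrt\tau)$ and $\kappa^*=O(\ln\tau)$ in probability.

In the weak regime, $\gamma+\lambda_0=1/R$. The exponential maximal inequality gives $\min_d(S_d+d/(2R))\ge-O(R)$ in probability. For given $d$, the maximum $\kappa^*$ involves $O(d+R^2)$ sites. A union bound therefore gives $\max_d(N'\kappa^*-d/(2R))=O(\ln R)$ in probability.

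The random-walk bounds do not depend on $n$, and the logarithmic terms are $o(R)$. For large $n$, we thus eventually have $V_{t+T}-V_t\ge(\nu-2\delta)nR$ with probability at least $1-4\delta$. Combining this with Eq. (21) gives, uniformly in $t$,

$$\mathbb E(V_{t+T}-V_t)\ge(\nu-O(\delta))\,nR .$$

Each $z_u$ is a propagator entry, so the $L^1$ convergence in Kingman's theorem gives $\limsup_t\mathbb EV_t/t\le\bar\lambda$. Also $T\le(1+\delta+o(1))n\tau$. Summing the increments and letting $\delta\to0$ proves the second part of Eq. (14), and with it Theorem 1.

***Rate in strong chaos.*** Under the assumptions of Theorem 3, a positive solution of Eq. (3) grows at the maximal rate. Hence $\bar\lambda-\lambda_0$ is the time average of $\mathbb E\ln(1+K\rho_t)$, where

$$\rho_t=\frac{\delta x_{t-\tau}}{f'(x_{t-1})\,\delta x_{t-1}} .$$

Let $S_i$ be the sum of $\ln f'(x_s)$ over $t-\tau\le s<t-\tau+i$. Let $S_i'$ be the sum over $t-2\tau+i\le s<t-\tau$. Positivity gives $\delta x_{t-2\tau+i}\le e^{-S_i'}\delta x_{t-\tau}$, so variation of constants yields

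$$e^{S_\tau}\le\frac1{\rho_t}\le e^{S_\tau}\Big(1+K\sum_{i=1}^{\tau-1}e^{-S_i-S_i'}\Big).\tag{22}$$

Let $\theta$ be the minimizer in Eq. (8). Since $\lambda_0>0$, both $\theta$ and $\alpha$ are positive, and Jensen's inequality gives $\alpha<\lambda_0$. The terms of $S_\tau$ are independent and $\ln(1+K\rho)\le C\rho^\theta$. Thus $\bar\lambda-\lambda_0\le Ce^{-\alpha\tau}$.

Conversely, tilt the uniform law by $(f')^{-\theta}$. The tilted mean $\eta$ of $\ln f'$ satisfies $\eta\ge0$ and $(1-\theta)\eta=0$. By Cramér's change of measure, the event $\max_i|S_i-\eta i|\le\varepsilon\tau$ has probability at least $\frac12e^{(\theta\eta-\alpha-\varepsilon)\tau}$ for large $\tau$.

Given $(x_s)_{s\ge t-\tau}$, the terms of the $S_i'$ are independent and bounded, with nonnegative means. Hence $\min_iS_i'\ge-\varepsilon\tau$ with conditional probability at least $1/2$. On both events, Eq. (22) gives $\rho_t\ge e^{-(\eta+4\varepsilon)\tau}$. Therefore $\bar\lambda-\lambda_0\ge C^{-1}e^{-(\alpha+5\varepsilon)\tau}$, which proves Theorem 3.

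***From weak to strong echoes.*** If $g$ averages to zero on every fibre, Eq. (10) shows that all echoes vanish. An example is $F'(x)=e^{\cos2\pi x}$ with any $K\ge2$. Equations (6)–(8) then give all three anomalies with their constants. Near the transition, Eq. (8) reduces to $\alpha\sim\lambda_0^2/(4D)$.

For the logistic nonlinearity $f(x)=rx(1-x)$, we have $\lambda_0=\ln r-1$, $g=1+\ln|1-2x|$ and $\sigma=1$. Since $\hat g(p)=O(1/|p|)$, Eq. (10) gives $\Delta=O(1/K)$. The transition lies at $r=e$, where $\lambda\sqrt\tau$ converges to $\sqrt{2/\pi}+O(1/K)$.

Finally, take $K=2$ and $g=J^{-1/2}\sum_{i=1}^Jr_i$, where $r_i(x)=\pm1$ encodes the $i$th binary digit of $x$. Then $\sigma=1$ and Eq. (2) holds. Choose $F(0)=0$ and $F'=\pm e^g$, with signs alternating on very short dyadic intervals, so that $\sup|F|$ is arbitrarily small. For independent uniform $U,U'$, the first echo is

$$c_1=\mathbb E\,g(U)\,g(\{2U+F(U')\}).$$

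It approaches $1-1/J$, so we may assume $c_1\ge1-2/J$.

Write $B_j$ as $B_{k\lfloor j/k\rfloor}$ plus a remainder. The first field offers at most $n/k$ effective jumps in $G_n$. By the triangle inequality, the remainder has variance at most $4k^2/J$ per unit time. For any such family with variances at most $s^2$, Sudakov–Fernique and Eq. (12) give $\mathbb EG_n(1)\le2\sqrt{2s^2n}$. Consequently,

$$\sqrt A\le\sqrt{2/k}+\sqrt{8k^2/J}.$$

With $k=\lceil J^{1/3}\rceil$ we find $A=O(J^{-1/3})$, while $D=1/2$. This completes Theorem 2. In particular, the white-noise bound $\lambda\tau\ge D/|\lambda_0|$ does not extend to all deterministic systems.

In summary, the anomalous powers of Ref. [3] hold for every map (1) satisfying Eq. (2), and they are joined by the single scaling law (5). Signs and critical points do not alter this law. Its amplitudes depend on the delay echoes and are given by Eq. (7) when the echoes vanish. The proof uses the invariance of Lebesgue measure and the backward construction (9). It does not cover the flows and dissipative maps simulated in Ref. [3].

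---

[1] S. Lepri, G. Giacomelli, A. Politi, and F. T. Arecchi, Physica D **70**, 235 (1994).

[2] S. Heiligenthal *et al.*, Phys. Rev. Lett. **107**, 234102 (2011).

[3] T. Jüngling and W. Kinzel, arXiv:1210.3528.

[4] T. Jüngling, O. D'Huys, and W. Kinzel, Phys. Rev. E **91**, 062918 (2015).

[5] G. Giacomelli and A. Politi, Phys. Rev. Lett. **76**, 2686 (1996).

[6] D. Pazó and J. M. López, Phys. Rev. E **82**, 056201 (2010).

[7] P. W. Glynn and W. Whitt, Ann. Appl. Probab. **1**, 546 (1991).

[8] Yu. Baryshnikov, Probab. Theory Relat. Fields **119**, 256 (2001); J. Gravner, C. A. Tracy, and H. Widom, J. Stat. Phys. **102**, 1085 (2001).

[9] J. M. Harrison and R. J. Williams, Ann. Probab. **18**, 1249 (1990); N. O'Connell and M. Yor, Stochastic Process. Appl. **96**, 285 (2001).

[10] I. Corwin, Y. Gu, and E. Sorensen, arXiv:2409.03613.

[11] S. Dirksen, Electron. J. Probab. **20**, no. 53 (2015), arXiv:1309.3522.
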